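\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\argmin}{\operatorname{argmin}}

\begin{document}

\title[Conservation laws with white noise data]{Scalar conservation laws with Brownian white noise data: a proof by the first shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouaki showed that the entropy solution of $\rho_t=H(\rho)_x$, with $H$ convex and Brownian white noise as initial data, is at each time $t>0$ a stationary piecewise-smooth Feller process with an explicit generator. We give a short proof. A change of variables in one dimension yields the exact law of the first shock under It\^o's excursion measure and shows that the path starts afresh there. The discreteness of the shocks, the Feller property and the generator all follow from this identity. No partial differential equation for transition densities is used.
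\end{abstract}

\maketitle

\section{Introduction}

Let $H:\R\to\R$ be $C^2$, strictly convex and superlinear at infinity, and let $U_0$ be a standard two-sided Brownian motion. The subject of this note is the law, at a fixed time $t>0$, of the entropy solution of
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\rho_t=(H(\rho))_x, & t>0,\ x\in\R,\\
\rho(\cdot,0)=U_0'.
\end{array}\right.
\end{equation}

\subsection{Background}
Let $L$ be the Legendre transform of $H$, and put $\phi=tL(\cdot/t)$ and $B=-U_0$. The entropy solution is defined by the Lax--Oleinik formula \cite[\S3.4]{evans}:
\begin{equation}\label{lax}
\rho(x,t)=\phi'(V(x)),\quad V(x)=\Psi^\phi(x)-x,\quad
\Psi^\phi(x)=\argmin^+_{y\in\R}\big(B(y)+\phi(y-x)\big).
\end{equation}
Here $\argmin^+$ denotes the last minimizer. The function $\phi'(v)=(H')^{-1}(v/t)$ is an increasing homeomorphism of $\R$, so describing $\rho(\cdot,t)$ amounts to describing $V$.

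\subsection{Burgers equation with white noise data}
For $H(\rho)=\rho^2/2$ and $t=1/2$ we have $\phi(v)=v^2$. This case was solved in terms of the Airy function $\mathrm{Ai}$ and its zeros $0>a_1>a_2>\cdots$.

\begin{thm}[Groeneboom \cite{gro89}; see also {\cite[\S2]{gro11}}]\label{gro}
If $\phi(v)=v^2$, then $V$ is a stationary Markov process with slope $-1$ between its jumps. It jumps from $y$ to $z>y$ with rate density
\[
2(z-y)\,q(z-y)\,\frac{g(z)}{g(y)},\qquad q(u)=2\sum_{n\ge1}e^{-\gamma_nu},\quad \gamma_n=2^{1/3}|a_n|.
\]
The function $g$ is positive, bounded and continuous, its Fourier transform is $u\mapsto 2^{1/3}/\mathrm{Ai}(i2^{-1/3}u)$, and $e^{-\gamma_1y}g(y)$ has a finite positive limit as $y\to-\infty$.
\end{thm}

Frachebourg and Martin \cite{fm} computed the shock statistics in this case by viewing a shock as a double contact between the Brownian path and a parabola.

\subsection{Other data and general Hamiltonians}
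Bertoin \cite{bertoin} proved a closure theorem for Burgers equation with L\'evy initial velocity having jumps of one sign. For convex $H$, Menon and Srinivasan \cite{ms} showed that the Markov property in $x$ is propagated, and conjectured that the profile is a Feller process whose generator obeys a kinetic equation. Kaspar and Rezakhanlou \cite{kr} established the kinetic description for a class of piecewise-deterministic data.

The profile for Brownian white noise and general $H$ was determined by Ouaki \cite{ouaki}, whose proof is the only one we know. It computes the transition function of $\Psi^\phi$ from Millar's path decomposition and expands it for small increments. The computation is justified by a regularity theory for the Kolmogorov equations of a killed diffusion. One factor of the jump kernel is then found by a Laplace transform and the method of characteristics, and the discreteness of the shocks is drawn from the theory of Lipschitz minorants.

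We avoid all of these steps by studying the first shock instead of the transition function. Seen from its minimizer, the Brownian path lies above a curve which pivots upward as $x$ increases, and the first shock occurs when the curve touches the path again. The position of the curve at that moment is a monotone function of the height of the path at any fixed time before the contact. Taking this position as the variable of integration replaces the random curve by a deterministic one. The Jacobian is the factor $\rho_+-\rho_-$ of the jump kernel.

The note is arranged as follows.
\begin{enumerate}
\item Section \ref{prelim} describes the first shock path by path and introduces a single $\sigma$-finite measure $\N$ which serves for all starting points.
\item Section \ref{process} contains the main step, the law of the first shock under $\N$.
\item Section \ref{explicit} evaluates this law by the Cameron--Martin formula.
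\item Section \ref{shocks} iterates it and proves the theorem.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{split} is a form of the classical splitting at the minimum \cite{williams,millar,gp}, and its use for the Markov property follows \cite{gro89,ms}. Passing from one contact point to the next is the method of \cite{gro83,pitman} for straight lines. The substitution in Theorem \ref{first} is the device behind the Kac--Rice formula. The Cameron--Martin weight in Section \ref{explicit} is that of \cite{gro89,ouaki}.

We call a Markov semigroup $(P_x)_{x\ge0}$ on $\R$ \emph{Feller} if $(x,r)\mapsto P_x\varphi(r)$ is continuous for every bounded continuous $\varphi$. Its generator is the limit of $(P_x\varphi-\varphi)/x$ as $x\downarrow0$. Here is the result.

\begin{thm}[{Ouaki \cite[Theorem 1.9]{ouaki}}]\label{main}
For every $t>0$, the process $x\mapsto\rho(x,t)$ is a stationary Feller process. Almost surely it has finitely many jumps in each bounded interval, all upward, and between them $H'(\rho(x,t))$ is affine in $x$ with slope $-1/t$. For $\varphi\in C_c^\infty(\R)$ the limit defining the generator exists locally uniformly on $\{H''>0\}$ and equals
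\[
\mathcal A^t\varphi(\rho_-)=-\frac{\varphi'(\rho_-)}{tH''(\rho_-)}+\int_{\rho_-}^\infty\big(\varphi(\rho_+)-\varphi(\rho_-)\big)\,n(\rho_-,\rho_+,t)\,d\rho_+,
\]
where
\begin{align*}
n(\rho_-,\rho_+,t)&=\frac{(\rho_+-\rho_-)K(\rho_-,\rho_+,t)}{\sqrt{2\pi t(H'(\rho_+)-H'(\rho_-))^3}}\;\frac{J(\rho_+,t)}{J(\rho_-,t)},\\
J(r,t)&=r+\int_r^\infty\frac{H''(\rho)-K(r,\rho,t)}{\sqrt{2\pi t(H'(\rho)-H'(r))^3}}\,d\rho\ \in(0,\infty),\\
K(\rho_-,\rho_+,t)&=H''(\rho_+)\,\E\exp\Big(-\int_{\rho_-}^{\rho_+}\Big[\frac t2\rho^2H''(\rho)+\mathbf e(tH'(\rho))\Big]d\rho\Big),
\end{align*}
and $\mathbf e$ is a Brownian excursion on $[tH'(\rho_-),tH'(\rho_+)]$.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item In \cite{ouaki}, $\phi$ is assumed to be $C^2$, which means that $H''>0$ everywhere. The formula then holds on all of $\R$, and the pieces between shocks solve $\rho_x=-1/(tH''(\rho))$. Our proof also allows $H''$ to vanish.
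\item The generator in \cite{ouaki} is computed as a pointwise limit. One cannot work instead in $C_0(\R)$ with the supremum norm: Remark \ref{c0} shows that the statement would then fail for Burgers equation.
\item The paper \cite{ouaki} also contains a generalized Chernoff density and a result on L\'evy potentials, which we do not treat.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{prelim}

\begin{notation}
Let $\Omega$ be the space of continuous $w:[0,\infty)\to\R$ with $w(0)=0$, under locally uniform convergence. The letter $\beta$ denotes a standard Brownian motion. For $v\in\R$ and $a,u\ge0$ put
\begin{gather*}
\theta_rw(u)=w(r+u)-w(r),\qquad \phi_v(u)=\phi(v+u)-\phi(v),\\
T^v_a(w)=\inf\{u>0:w(u)+\phi_v(u)\le-a\},\qquad \zeta_v=T^v_0 .
\end{gather*}
Note that $\theta_r\phi_v=\phi_{v+r}$. For $u>0$, the map $v\mapsto\phi_v(u)$ is an increasing bijection of $\R$ with derivative $\phi'(v+u)-\phi'(v)$.
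\end{notation}

The process $V$ is stationary because $B$ has stationary increments. For $x<x'$ the function $\phi(\cdot-x')-\phi(\cdot-x)$ is decreasing, and adding a decreasing function cannot move a last minimizer to the left. Hence $\Psi^\phi$ is nondecreasing, and for $x\ge0$
\begin{equation}\label{future}
V(x)=V_x\big(V(0),\theta_{V(0)}B\big),\qquad\text{where}\quad
V_x(v,w)=v-x+\argmin^+_{u\ge0}\big(w(u)+\phi_{v-x}(u)\big).
\end{equation}
For the same reason $x+V_x(v,w)$ is nondecreasing in $x$.

Call $w\in\Omega$ \emph{regular} if $w(u)/u$ tends to $+\infty$ as $u\downarrow0$ and to $0$ as $u\to\infty$. For such a path and $u>0$, let $s(u)$ be the unique $y$ with $w(u)+\phi_y(u)=0$. The function $s$ is continuous. It tends to $-\infty$ at both ends of $(0,\infty)$, since for each $y$ we have $w(u)+\phi_y(u)>0$ for all small and all large $u$. We may therefore define
\[
\sigma=\max_{u>0}s(u),\qquad \ell=\text{the last maximizer of }s .
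\]

\begin{lem}\label{path}
Let $w$ be regular. Then $\zeta_v=\infty$ if and only if $\sigma<v$. In that case $V_x(v,w)=v-x$ for $0\le x<v-\sigma$. At $x=v-\sigma$ there is a jump from $\sigma$ to $\sigma+\ell$, and
\[
V_{v-\sigma+x}(v,w)=V_x(\sigma+\ell,\theta_\ell w),\qquad x\ge0 .
\]
\end{lem}

\begin{proof}
The function $w+\phi_y$ is positive on $(0,\infty)$ exactly when $y>\sigma$, and $w+\phi_\sigma$ is nonnegative with last zero $\ell$. This gives everything but the display. For $x\ge0$ the last minimizer of $w+\phi_{\sigma-x}$ is at least $\ell$, and $\theta_\ell(w+\phi_{\sigma-x})=\theta_\ell w+\phi_{\sigma+\ell-x}$. The display follows.
\end{proof}

Take It\^o's measure of positive Brownian excursions, with lifetime $\zeta$, and continue each excursion after $\zeta$ by an independent Brownian motion. Call the resulting measure on $\Omega$ $\N$, and write $\N[\,\cdot\,]$ for integrals. With a suitable normalization it has two standard properties \cite[Chapter XII]{ry}.
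\begin{itemize}
\item[(N1)] $\N(\zeta\in du)=du/\sqrt{2\pi u^3}$. Given $\zeta=u$, the path on $[0,u]$ is a Brownian excursion, that is, a three-dimensional Bessel bridge from $0$ to $0$.
\item[(N2)] Let $\eta_\epsilon$ be the hitting time of $\epsilon>0$. Then $\N(\eta_\epsilon<\zeta)=1/\epsilon$, and on this event $\theta_{\eta_\epsilon}w$ is a Brownian motion independent of the path up to $\eta_\epsilon$.
\end{itemize}
A three-dimensional Bessel process $R$ from $0$ satisfies $R(u)/u\to\infty$ as $u\downarrow0$, by time inversion and transience. So $\N$-almost every path is regular. Since $\eta_\epsilon\downarrow0$, (N2) shows that $\N$ has the strong Markov property of Brownian motion at positive stopping times. It also shows that the law of $w(c)$ is absolutely continuous for $c>0$. Define
\[
f(v)=\N(\sigma<v)=\N(\zeta_v=\infty),\qquad Q_v=\N(\,\cdot\mid\sigma<v).
\]
The function $f$ is nondecreasing. The next lemma shows that $Q_v$ is well defined.

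\begin{lem}\label{limit}
Let $v\in\R$ and $\delta>0$. Then $f(v)>0$, $\N(\zeta_v>\delta)<\infty$, and $\epsilon^{-1}\P(T^v_\epsilon(\beta)>\delta)$ is bounded in $\epsilon$. Let $F$ be bounded and continuous on $\Omega$. Let $h$ be bounded on $(0,\infty]$, continuous on $(0,\infty)$ and zero on $(0,\delta]$. Then
\[
\lim_{\epsilon\downarrow0}\epsilon^{-1}\E\big[F(\beta)\,h(T^v_\epsilon(\beta))\big]=\N\big[F(w)\,h(\zeta_v)\big].
\]
\end{lem}

\begin{proof}
By regularity $\N(\zeta_v>c)>0$ for small $c$. From a positive height, a Brownian motion whose drift tends to $+\infty$ stays positive forever with positive probability. Hence $f(v)>0$.

By (N2), the quantity under the limit equals
\[
\N\big[F(\theta_{\eta_\epsilon}w)\,h(S_\epsilon);\ \eta_\epsilon<\zeta\big],\qquad
S_\epsilon=\inf\{u>0:w(\eta_\epsilon+u)+\phi_v(u)\le0\}.
\]
The functions $w(\eta_\epsilon+\cdot)+\phi_v$ converge locally uniformly to $w+\phi_v$. By regularity, for small $\epsilon$ they are positive outside a compact subset of $(0,\infty)$ that does not depend on $\epsilon$. So if $\zeta_v=\infty$, then $S_\epsilon=\infty$ for small $\epsilon$. If $\zeta_v<\infty$, then $w+\phi_v$ takes negative values immediately after $\zeta_v$ by the strong Markov property, and $S_\epsilon\to\zeta_v$. Thus the integrand converges almost everywhere.

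To dominate it, choose $C>0$ with $\phi_v(u)\le Cu$ on $[0,\delta]$. The events $\{\eta_\epsilon<\zeta,\ S_\epsilon>\delta\}$ and $\{\zeta_v>\delta\}$ are contained in
\[
D=\{w(u)\ge-Cu\text{ for all }u\le\delta\}.
\]
Given $\zeta=r\le\delta/2$, the event $D$ has probability at most
\[
\P\big(\beta(u)+Cu\ge-Cr\text{ for all }u\le\delta/2\big)=O(r),
\]
because the minimum of a Brownian motion with constant drift on a fixed interval has a bounded density. By (N1), $\N(D)<\infty$. This proves the remaining claims.
\end{proof}

\section{The process $\Psi^\phi$ and its first jump}\label{process}

We begin with the decomposition at the minimum for a fixed curve.

\begin{lem}\label{split}
Let $\beta$ be a Brownian motion in a filtration $(\mathcal F_u)$ and let $v\in\R$. Let $\lambda$ be the first minimizer of $\beta+\phi_v$, and write $T_a=T^v_a(\beta)$. For every predictable $Y\ge0$ and Borel $F\ge0$,
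\begin{equation}\label{exit}
\E\big[Y_\lambda F(\theta_\lambda\beta)\big]=\int_0^\infty\E\big[Y_{T_a}\,f(v+T_a)\,Q_{v+T_a}[F];\ T_a<\infty\big]\,da .
\end{equation}
In particular $\E[Y_\lambda F(\theta_\lambda\beta)]=\E[Y_\lambda Q_{v+\lambda}[F]]$, and the minimizer is almost surely unique.
\end{lem}

\begin{proof}
By the monotone class theorem we may take $F$ bounded and continuous, and $Y$ bounded, continuous, adapted and zero after a fixed time $r$. Let $M=-\min(\beta+\phi_v)$, which is almost surely positive. Since $T_a\uparrow\lambda$ as $a\uparrow M$,
\[
\frac1\epsilon\int_0^\infty\ind_{\{a\le M<a+\epsilon\}}\,Y_{T_a}F(\theta_{T_a}\beta)\,da\longrightarrow Y_\lambda F(\theta_\lambda\beta)
\]
boundedly as $\epsilon\downarrow0$. By the strong Markov property at $T_a$, the expectation of the left side is
\[
\int_0^\infty\E\big[Y_{T_a}\,G_\epsilon(v+T_a);\ T_a<\infty\big]\,da,\qquad
G_\epsilon(z)=\epsilon^{-1}\E\big[F(\beta);\ T^z_\epsilon(\beta)=\infty\big].
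\]
Lemma \ref{limit} gives $G_\epsilon(z)\to f(z)Q_z[F]$. The convergence is bounded on $z\le v+r$, since $T^z_\epsilon$ increases with $z$. Also $\int_0^\infty\P(T_a\le r)\,da=-\E\min_{[0,r]}(\beta+\phi_v)$ is finite. Dominated convergence yields \eqref{exit}.

Applying \eqref{exit} to the process $Y_uQ_{v+u}[F]$ and the function $1$ gives the second identity. Uniqueness follows because $Q_z$ is carried by $\{\zeta_z=\infty\}$.
\end{proof}

\begin{prop}\label{markov}
Given $(V(x))_{x\le0}$, the path $\theta_{V(0)}B$ has law $Q_{V(0)}$.
\end{prop}

\begin{proof}
Let $Z_y=\big(y,(B(y-u)-B(y))_{u\ge0}\big)$ record the past seen from $y$. Fix $c\in\R$. Apply Lemma \ref{split} with $v=c$ and $\beta=\theta_cB$, in the filtration of the continuous process $(Z_{c+u})_{u\ge0}$. It shows that, given $Z_{c+\lambda}$, the path $\theta_{c+\lambda}B$ has law $Q_{c+\lambda}$. The event $\{V(0)\ge c\}$ says that $B+\phi$ takes no smaller value to the left of $c+\lambda$, so it is determined by $Z_{c+\lambda}$. On this event $V(0)=c+\lambda$. Letting $c\to-\infty$, we find that $\theta_{V(0)}B$ has law $Q_{V(0)}$ given $Z_{V(0)}$. Since $\Psi^\phi$ is nondecreasing, $(V(x))_{x\le0}$ is a function of $Z_{V(0)}$.
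\end{proof}

We come to the main step.

\begin{thm}\label{first}
Let $g\ge0$ and $F\ge0$ be Borel functions on $\R^2$ and $\Omega$, and put
\[
\Gamma(y,z)=(\phi'(z)-\phi'(y))\,g(y,z)\,f(z)\,Q_z[F].
\]
Then
\[
\N\big[g(\sigma,\sigma+\ell)\,F(\theta_\ell w)\big]=\int_\R\N\big[\Gamma(y,y+\zeta_y);\ \zeta_y<\infty\big]\,dy .
\]
\end{thm}

\begin{proof}
Fix $c>0$ and let $I_c$ be the left side restricted to $\{\ell\ge c\}$. Put $\sigma_c=\max_{0<u\le c}s(u)$. Under $\N$, the path $\beta=\theta_cw$ is a Brownian motion independent of $(\sigma_c,w(c))$. The event $\{\sigma_c<y\}=\{\zeta_y>c\}$ has finite measure, and the law of $w(c)$ is absolutely continuous. Disintegrating with respect to $w(c)$, we can write
\[
\N(\sigma_c\le y,\ w(c)\in db)=\pi(y,b)\,db,
\]
where $\pi$ is Borel and each $\pi(\cdot,b)$ is the distribution function of a measure. Let
\[
m(y)=\min_{u\ge0}\big(\beta(u)+\phi_y(c+u)\big),
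\]
and let $\lambda_y$ be the last minimizer. For bounded $y$ the minimizers are bounded, so $m$ is locally Lipschitz and strictly increasing. It maps onto $\R$, because $m(y)\le\phi_y(c)$ and $\phi_y(c+u)\ge(c+u)\phi'(y)$. The function $y'\mapsto\beta(\lambda_y)+\phi_{y'}(c+\lambda_y)$ lies above $m$ and touches it at $y$. Hence
\[
m'(y)=\phi'(y+c+\lambda_y)-\phi'(y)\qquad\text{for almost every }y .
\]

The root $y$ of $w(c)+m(y)=0$ is $\max_{u\ge c}s(u)$, and this maximum is last attained at $c+\lambda_y$. So $\ell\ge c$ if and only if $\sigma_c\le y$, in which case $\sigma=y$ and $\ell=c+\lambda_y$. We integrate first over $(\sigma_c,w(c))$ with $\beta$ fixed, and then substitute $b=-m(y)$:
\begin{align*}
I_c&=\E\int_\R\Big(\pi(y,b)\,g(y,y+c+\lambda_y)\,F(\theta_{\lambda_y}\beta)\Big)\Big|_{y=m^{-1}(-b)}\,db\\
&=\int_\R\E\Big[\pi(y,-m(y))\,\big(\phi'(y+c+\lambda_y)-\phi'(y)\big)\,g(y,y+c+\lambda_y)\,F(\theta_{\lambda_y}\beta)\Big]\,dy .
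\end{align*}

In the last expectation $y$ is deterministic, and $\lambda_y$ is the minimizer of $\beta+\phi_{y+c}$. Moreover $-m(y)$ is the value at $\lambda_y$ of the predictable process $-\beta-\phi_{y+c}-\phi_y(c)$, which equals $a-\phi_y(c)$ at $T_a=T^{y+c}_a(\beta)$. By \eqref{exit}, the expectation is
\begin{equation}\label{glue}
\int_0^\infty\pi(y,a-\phi_y(c))\ \E\big[\Gamma(y,y+c+T_a);\ T_a<\infty\big]\,da .
\end{equation}
For all but countably many $y$ we have $\N(\sigma_c=y)=0$, and then
\[
\pi(y,a-\phi_y(c))\,da=\N\big(\zeta_y>c,\ w(c)+\phi_y(c)\in da\big).
\]
If $\zeta_y>c$ and $w(c)+\phi_y(c)=a$, then $\zeta_y=c+T_a$. By the Markov property at $c$, \eqref{glue} is therefore $\N[\Gamma(y,y+\zeta_y);\ c<\zeta_y<\infty]$. Let $c\downarrow0$ and use monotone convergence.
\end{proof}

\section{Explicit formulas}\label{explicit}

It remains to find the law of $\zeta_v$ under $\N$, including the mass $f(v)$ at infinity. For $y<z$, let $\mathbf e$ be a Brownian excursion on $[y,z]$ and define
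\[
p(y,z)=\E\exp\Big(-\int_y^z\mathbf e\,d\phi'-\frac12\int_y^z\phi'(u)^2\,du\Big),\qquad
k(y,z)=\frac{\phi'(z)-\phi'(y)}{\sqrt{2\pi(z-y)^3}}\,p(y,z).
\]
Set $k(y,z)=0$ for $z\le y$.

\begin{prop}\label{formulas}
For every $v\in\R$,
\[
\N(\zeta_v\in du)=\frac{p(v,v+u)}{\sqrt{2\pi u^3}}\,du\ \text{ on }(0,\infty),\qquad
f(v)=\phi'(v)+\int_0^\infty\frac{1-p(v,v+u)}{\sqrt{2\pi u^3}}\,du .
\]
\end{prop}

\begin{proof}
For a path $X$ that is positive until its first positive zero $T$, put
\[
A(X)=\int_0^TX\,d\phi_v'+\frac12\int_0^T\phi_v'(u)^2\,du\ \ge0 .
\]
By (N1), $\N[e^{-A(w)}\mid\zeta=u]=p(v,v+u)$. Now take $X=\epsilon+\beta$. Integration by parts gives $\int_0^T\phi_v'\,d\beta=-\epsilon\phi'(v)-\int_0^TX\,d\phi_v'$. The Cameron--Martin formula at the stopping time $T$ thus reads, for bounded Borel $h$,
\begin{equation}\label{cm}
\E\big[h(T^v_\epsilon(\beta));\ T^v_\epsilon(\beta)<\infty\big]=e^{-\epsilon\phi'(v)}\,\E\big[h(T)\,e^{-A(X)}\big].
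\end{equation}
By (N2), $\epsilon^{-1}$ times the law of $X$ is the law of $w(\eta_\epsilon+\cdot)$ under $\N(\,\cdot\,;\eta_\epsilon<\zeta)$. In this representation $T=\zeta-\eta_\epsilon\uparrow\zeta$ and $A(X)\to A(w)$ as $\epsilon\downarrow0$. Take $h\in C_c((0,\infty))$ and divide \eqref{cm} by $\epsilon$. Lemma \ref{limit} on the left and dominated convergence on the right give $\N[h(\zeta_v);\zeta_v<\infty]=\N[h(\zeta)e^{-A(w)}]$. This is the first formula.

With $h=1$, \eqref{cm} becomes
\[
\frac{\P(T^v_\epsilon(\beta)=\infty)}{\epsilon}=\frac{1-e^{-\epsilon\phi'(v)}}{\epsilon}+e^{-\epsilon\phi'(v)}\,\frac{\E[1-e^{-A(X)}]}{\epsilon}.
\]
The left side tends to $f(v)$, and the first term on the right tends to $\phi'(v)$. Fix $\delta\le1$. The part of the last fraction coming from $\{T>\delta\}$ tends to $\N[1-e^{-A(w)};\zeta>\delta]$. Since $\E X(u\wedge T)=\epsilon$, the remaining part is at most
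\[
\epsilon^{-1}\E[A(X);\,T\le\delta]\le\phi'(v+\delta)-\phi'(v)+\tfrac12\max_{[v,v+1]}(\phi')^2\ \N[\zeta\wedge\delta].
\]
This bound does not depend on $\epsilon$ and vanishes as $\delta\downarrow0$. Hence $f(v)=\phi'(v)+\N[1-e^{-A(w)}]$, which is the second formula.
\end{proof}

Together, Theorem \ref{first} and Proposition \ref{formulas} give the identity from which everything else follows:
\begin{equation}\label{renewal}
\N\big(\sigma\in dy,\ \sigma+\ell\in dz,\ \theta_\ell w\in dw'\big)=k(y,z)\,f(z)\,dy\,dz\ Q_z(dw').
\end{equation}
In particular
\begin{equation}\label{mass}
f(v)=\int_{-\infty}^v\int_y^\infty k(y,z)f(z)\,dz\,dy,
\end{equation}
so $f$ is continuous. For the generator we also need continuity of the kernel.

\begin{lem}\label{cont}
If $\phi'$ is Lipschitz near $v_0$, then $k(y,\cdot)f\to k(v_0,\cdot)f$ in $L^1(\R)$ as $y\to v_0$.
\end{lem}

\begin{proof}
By Brownian scaling and bounded convergence, $p$ is continuous. So the convergence holds at every $z\ne v_0$.

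Next, $p(y,z)\le p(y_1,z)$ for $y<y_1<z$. Indeed, after time $y_1$ an excursion on $[y,z]$ is a Bessel bridge from a positive height to $0$. It can be coupled to stay above an excursion on $[y_1,z]$, by running the two independently until they meet and together afterwards.

By \eqref{mass} we can choose $y_1>v_0$ with $k(y_1,\cdot)f\in L^1$. For $y$ near $v_0$ we then have, with a constant $C$,
\[
k(y,z)\le C(z-y)^{-1/2}\ \text{ for }y<z\le y_1+1,\qquad k(y,z)\le Ck(y_1,z)\ \text{ for }z>y_1+1 .
\]
The first bound gives uniform integrability up to $y_1+1$, and the second gives domination beyond it. Vitali's theorem concludes the proof.
\end{proof}

\section{Structure of shocks and proof of the main theorem}\label{shocks}

For $x\ge0$ and bounded Borel $\psi$, define $P_x\psi(v)=Q_v[\psi(V_x(v,w))]$.

\begin{prop}\label{pdmp}
Let $v\in\R$. Under $Q_v$, the process $V_x=V_x(v,w)$ has finitely many jumps in each bounded interval, all upward, and slope $-1$ between them. It is Markov with transition semigroup $(P_x)$.
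\end{prop}

\begin{proof}
Start from $(x_0,v_0,w_0)=(0,v,w)$. Writing $\sigma_i=\sigma(w_i)$ and $\ell_i=\ell(w_i)$, set
\[
x_{i+1}=x_i+v_i-\sigma_i,\qquad v_{i+1}=\sigma_i+\ell_i,\qquad w_{i+1}=\theta_{\ell_i}w_i .
\]
By \eqref{renewal} and induction, $w_i$ has law $Q_{v_i}$ given $(\sigma_j,\ell_j)_{j<i}$. In particular $w_i$ is regular and $\sigma_i<v_i$. By Lemma \ref{path}, $V_x=v_i-(x-x_i)$ on $[x_i,x_{i+1})$, with an upward jump at $x_{i+1}$.

On the event that $(x_i)$ is bounded, so is $(v_i)$, because $x+V_x$ is finite and nondecreasing. The conditional probability that $x_{i+1}-x_i>1$ is $f(v_i-1)/f(v_i)$, which is then bounded away from $0$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many gaps exceed $1$ almost surely on this event. So the event is null, and $x_i\to\infty$.

Finally, fix $x$ and condition on $(\sigma_j,\ell_j)_{j<i}$ with $x_i\le x$. The event $\{x_{i+1}>x\}$ is $\{\sigma(w_i)<v_i-(x-x_i)\}$. Conditioning on it turns the law $Q_{v_i}$ of $w_i$ into $Q_{v_i-(x-x_i)}=Q_{V_x}$. On this event $V_{x+h}=V_h(V_x,w_i)$ for all $h\ge0$, which gives the Markov property.
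\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{future}, Proposition \ref{markov} and stationarity, $V$ is a stationary Markov process with semigroup $(P_x)$. Proposition \ref{pdmp} describes its paths on $[0,\infty)$, and hence on $\R$ by stationarity. Since $V(x)=tH'(\rho(x,t))$, the statements on the paths of $\rho(\cdot,t)$ follow.

\emph{Feller property.} Let $\psi$ be bounded and continuous. Splitting at the first jump with Lemma \ref{path} and \eqref{renewal} gives
\begin{equation}\label{duhamel}
f(v)P_x\psi(v)=f(v-x)\psi(v-x)+\int_{v-x}^v\int_y^\infty k(y,z)f(z)\,P_{x-v+y}\psi(z)\,dz\,dy .
\end{equation}
For each $z$, the function $h\mapsto P_h\psi(z)$ is bounded and c\`adl\`ag, so it has at most countably many discontinuities. By \eqref{mass} and dominated convergence, the right side of \eqref{duhamel} is continuous in $(x,v)$. As $f$ is continuous and positive, $(P_x)$ is Feller. The homeomorphism $\phi'$ carries this property over to $\rho(\cdot,t)$.

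\emph{Generator.} Let $H''(\rho_-)>0$, $v_0=tH'(\rho_-)$ and $\psi=\varphi\circ\phi'$. Then $\phi'$ and $\psi$ are $C^1$ near $v_0$, and $\psi'(v_0)=\varphi'(\rho_-)/(tH''(\rho_-))$. By \eqref{duhamel} and \eqref{mass},
\begin{align*}
f(v)\,\frac{P_x\psi(v)-\psi(v)}{x}={}&f(v-x)\,\frac{\psi(v-x)-\psi(v)}{x}\\
&+\frac1x\int_{v-x}^v\int_y^\infty k(y,z)f(z)\big(P_{x-v+y}\psi(z)-\psi(v)\big)\,dz\,dy .
\end{align*}
Let $x\downarrow0$ and $v\to v_0$ together. By Lemma \ref{cont} and the Feller property,
\begin{equation}\label{gen}
\frac{P_x\psi(v)-\psi(v)}{x}\longrightarrow-\psi'(v_0)+\int_{v_0}^\infty\big(\psi(z)-\psi(v_0)\big)\,k(v_0,z)\,\frac{f(z)}{f(v_0)}\,dz .
\end{equation}
Because $v$ was allowed to vary, the convergence is locally uniform.

It remains to substitute $z=tH'(\rho_+)$, so that $\phi'(z)=\rho_+$ and $dz=tH''(\rho_+)\,d\rho_+$. The definition of $p$ gives $H''(\rho_+)\,p(v_0,z)=K(\rho_-,\rho_+,t)$, and hence
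\[
k(v_0,z)\,dz=\frac{(\rho_+-\rho_-)K(\rho_-,\rho_+,t)}{\sqrt{2\pi t(H'(\rho_+)-H'(\rho_-))^3}}\,d\rho_+ .
\]
The same substitution in Proposition \ref{formulas} gives $f(tH'(r))=J(r,t)$ for every $r\in\R$. Thus the limit in \eqref{gen} is $\mathcal A^t\varphi(\rho_-)$.
\end{proof}

\begin{remark}\label{c0}
We explain why the theorem is not stated in $C_0(\R)$. Take $\phi(v)=v^2$. By Theorem \ref{gro}, the rate density of jumps from $y\le0$ to $z\ge1$ is within constant factors of $(z-y)g(z)e^{-\gamma_1z}$. So the rates of jumps from $y\le0$ into $[1,2]$ and into $[1,\infty)$ are both of order $1+|y|$. Consequently the generator of $V$ sends every nonzero, nonnegative test function supported in $[1,2]$ to an unbounded function.

Moreover, from any $v<0$, the process enters $[0,\infty)$ before time $1$, and does so at a point of $[0,2]$, with probability bounded below. It then makes no jump for one unit of time with probability at least $f(-1)/f(2)$. Hence $\inf_{v<0}P_1\ind_{[-1,2]}(v)>0$, and $P_1$ does not preserve $C_0(\R)$.
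\end{remark}

\end{document}
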